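\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title[Rationality of quasi-$F$-pure thresholds]{Rationality of quasi-$F$-pure thresholds and failure of the ascending chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
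\DeclareMathOperator{\qfpt}{qfpt}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the jumping numbers of quasi-test ideals at a point of a log $\Q$-Gorenstein variety form a discrete set of rational numbers. In particular, quasi-$F$-pure thresholds on smooth varieties are rational. We then show that they do not satisfy the ascending chain condition. In every characteristic it fails in dimension three, the smallest possible, and in dimension four every sufficiently small positive rational number is a quasi-$F$-pure threshold.
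\end{abstract}

\maketitle

\section{Introduction}

The theory of quasi-$F$-singularities began with Yobuko's quasi-$F$-splitting \cite{Yob19}. It uses Witt vectors to bring $F$-singularities closer to the singularities of the minimal model program; see \cite{KTY26} for a survey. Quasi-$F$-regularity was defined in \cite{TWY24}, and the quasi-test ideal $\tau^q(R,\Delta)$, which lies between the test ideal and the multiplier ideal, was constructed in \cite{KTTWYY3}. Yoshikawa \cite{Yos25} introduced the quasi-$F$-pure threshold and showed by a Fedder-type criterion that its value for $x^3+y^2z$ is $5/6$ in every characteristic.

Two basic theorems govern the classical thresholds. The first is that $F$-jumping numbers of log $\Q$-Gorenstein pairs are discrete and rational \cite{BMS08,KLZ09,BSTZ10,STZ12}; rationality can fail without the log $\Q$-Gorenstein hypothesis \cite{Aji26}. The second is the ascending chain condition, for log canonical thresholds in characteristic zero \cite{HMX14} and for $F$-pure thresholds in fixed embedding dimension \cite{Sat21}. In this paper, we settle the analogues of both for quasi-$F$-singularities: the first is true and the second is false. The invariants in question are the following.

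\begin{definition}
Let $R$ be the local ring at a closed point of a normal variety over a perfect field $k$ of characteristic $p>0$. Let $\Delta$ and $D\neq0$ be effective $\Q$-divisors on $\Spec R$ such that $K_R+\Delta$ and $D$ are $\Q$-Cartier.
\begin{enumerate}
\item A real number $t>0$ is a \emph{quasi-$F$-jumping number} of $(R,\Delta;D)$ if $\tau^q(R,\Delta+t'D)\neq\tau^q(R,\Delta+t''D)$ for all rational numbers $0\le t'<t<t''$.
\item (\cite[Definition~6.2]{Yos25}) The \emph{quasi-$F$-pure threshold} $\qfpt(R;D)$ is the supremum of those $t\ge0$ for which $(R,tD)$ is quasi-$F^e$-split for every $e\geq1$. For a polynomial $f$, we write $\qfpt(f)$ for the threshold of $\dv(f)$ at the origin.
\end{enumerate}
\end{definition}

The first theorem places no restriction on the dimension, the characteristic or the Cartier index, and does not assume resolution of singularities.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{A}
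The quasi-$F$-jumping numbers of $(R,\Delta;D)$ are rational, and every bounded interval contains only finitely many of them.
\end{theoremA}

\begin{corollaryA}\label{B}
If $(R,\Delta)$ is quasi-$F$-regular, then the supremum of those $t$ for which $(R,\Delta+tD)$ is quasi-$F$-regular is rational. If $R$ is regular, then $\qfpt(R;D)$ is rational.
\end{corollaryA}

On a smooth surface, quasi-$F$-pure thresholds equal log canonical thresholds by \cite{KTTWYY3}, so they satisfy the ascending chain condition \cite{Ale93}. The second theorem shows that this breaks down in the next dimension.

\begin{theoremA}[Theorem~\ref{thm:three}]\label{C}
For every prime $p$, there are explicit polynomials $f_n\in\F_p[x,y,z]$, indexed by the integers $n>1$ with $n\equiv1\pmod p$, such that
\[
p^{-5}(1-1/n)\le\qfpt(f_n)<p^{-5}.
\]
Hence quasi-$F$-pure thresholds of hypersurfaces in $\mathbb A^d_k$ satisfy the ascending chain condition if and only if $d\le2$.
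\end{theoremA}

With one more variable, rationality is the only constraint on small thresholds.

\begin{theoremA}[Theorem~\ref{thm:four}]\label{D}
For every prime $p$, there is $c_p>0$ with the following property. A real number $t\in(0,c_p)$ equals $\qfpt(f)$ for some $f\in\F_p[x,y,z,w]$ if and only if $t$ is rational.
\end{theoremA}

The difficulty in Theorem~\ref{A} is that $\tau^q$ involves Witt vectors of every length. Already in the example of \cite{Yos25}, the lengths used tend to infinity as $t$ approaches the threshold. We therefore bound $p$-power torsion instead of length. In Section~3, we prove that the torsion in the top local cohomology of Witt divisorial sheaves on a suitable alteration is killed by a power of $p$ \emph{independent of $t$}. In Section~4, we show that modulo a fixed power of $p$, the passage from $pt$ to $t$ is a recursion on submodules of finitely many Artinian modules.

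Several ingredients are borrowed. The proof of rationality by excluding accumulation points follows the strategy of \cite{KLZ09}, and our two stabilization arguments adapt Gabber's proof \cite[Lemma~13.1]{Gab04} of the Hartshorne--Speiser--Lyubeznik theorem. Section~3 uses the first step of Nygaard's filtration \cite{Nyg81}. A different bounded torsion theorem, for higher direct images of Witt canonical sheaves, is due to Baudin \cite{Bau25}. Section~5 uses a dual form of the criterion \cite[Theorem~6.9]{Yos25}, and its examples exploit the mechanism by which a product of two non-$F$-split varieties fails to be quasi-$F$-split (cf.~\cite{KTY25}).

\section{Preliminary}

\subsection{Notation}
The following conventions are in force throughout.
\begin{enumerate}
\item $X$ is a normal affine variety of dimension $d\ge1$ over a perfect field $k$ of characteristic $p$, and $(R,\m)$ is its local ring at a closed point. An $\R$-Cartier divisor and its pullbacks are denoted by the same letter.
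\item A \emph{tower} on a normal variety $Y$ is a sequence $P_\bullet=(P_j)_{j\ge0}$ of Weil divisors with $\rdown{P_{j+1}/p}=P_j$. We set
\[
W\cO_Y(P_\bullet):=\{(a_0,a_1,\dots)\in W(k(Y))\mid a_j\in\cO_Y(P_j)\},
\]
and define $W_n\cO_Y(P_\bullet)$ likewise. There are maps $F\colon W\cO_Y(P_\bullet)\to W\cO_Y(P_{\bullet+1})$ and $V$ in the opposite direction, with $FV=VF=p$. An $\R$-divisor $\Delta$ gives the tower $(\rdown{p^j\Delta})_j$, and hence Tanaka's sheaf $W\cO_Y(\Delta)$ \cite{Tan22}.
\item Let $Y\to X$ be a projective alteration. We compute $H^i_\m=H^iR\Gamma_\m R\Gamma(Y,-)$ by a \v Cech--Koszul complex, whose terms are finite sums of sections over small affine open sets. This defines $H^i_\m$ for bounded complexes of presheaves on such sets. Products, quotients and tensor products over $\Z$ are formed sectionwise. For a coherent $W_n\cO_Y$-module $\mathcal F$, the $W_n(R)$-module $H^i_\m(\mathcal F)$ is Artinian and vanishes for $i>\dim\Supp\mathcal F$.
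\item We set
\[
M_Y(P_\bullet):=H^d_\m(W\cO_Y(P_\bullet))=\varprojlim_nH^d_\m(W_n\cO_Y(P_\bullet)).
\]
Here and below we use that inverse systems of Artinian modules satisfy the Mittag-Leffler condition. The cokernel of $V^n\colon M_Y(P_{\bullet+n})\to M_Y(P_\bullet)$ is $H^d_\m(W_n\cO_Y(P_\bullet))$, so $M_Y(P_\bullet)$ is $V$-adically complete. For a subgroup $T\subseteq M_Y(P_\bullet)$, its image in $H^d_\m(\cO_Y(P_0))$ is denoted by $\ol T$.
\end{enumerate}

\subsection{Quasi-test ideals and quasi-$F$-pure thresholds}
Let $\Gamma$ be a $\Q$-Cartier $\Q$-divisor on $X$. Following \cite[Section~4]{KTTWYY3}, let $\wt{0^*_{\Gamma,n}}$ be the set of $\eta\in H^d_\m(W_n\cO_X(\Gamma))$ for which there is $0\ne c\in R$ with $[c]F^e\eta=0$ for all $e\gg0$. Put
\[
T^*(\Gamma):=\varprojlim_n\wt{0^*_{\Gamma,n}}\subseteq M_X(\Gamma).
\]
The ideal $\tau^q(R,\Delta)$ is the union of the ideals $\tau_n(R,\Delta)$, and $\tau_n(R,\Delta)$ is the annihilator of the image of $\wt{0^*_{K_R+\Delta,n}}$ under the pairing
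\[
R(-\rdown\Delta)\times H^d_\m(R(K_R+\Delta))\to H^d_\m(\omega_R);
\]
see \cite[Section~4, in particular Proposition~4.30]{KTTWYY3}. Thus $\tau^q(R,\Delta)$ is the annihilator of $\ol{T^*(K_R+\Delta)}$. It equals $R$ if and only if $(R,\Delta)$ is quasi-$F$-regular.

The next lemma collects standard properties (cf.~\cite[Section~4]{KTTWYY3}).

\begin{lemma}\label{lem:tight}
Let $\Gamma$ be as above.
\begin{enumerate}
\item For $\eta\in M_X(\Gamma)$, we have $\eta\in T^*(\Gamma)$ if and only if $F\eta\in T^*(p\Gamma)$, if and only if $p\eta\in T^*(\Gamma)$.
\item Let $0\neq c\in R$ be such that $\Spec R_c$ is regular and disjoint from $\Supp\Gamma$. Then a single power of $[c]$ kills $T^*(p^j\Gamma)$ for all $j\geq0$.
\item If $\mu\colon Z\to X$ is projective and birational with $Z$ normal, then $M_X(\Gamma)\to M_Z(\Gamma)$ is surjective, and its kernel is contained in $T^*(\Gamma)$.
\end{enumerate}
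\end{lemma}

\begin{proof}
We work at a finite level $n$, and use that the divisors $p^j\Gamma$ on $\Spec R$ fall into finitely many classes modulo principal divisors.

(1) The assertion for $F$ is immediate. The kernel of $V$ on $H^d_\m(W_n\cO_X(p^{e+1}\Gamma))$ is a quotient of $H^{d-1}_\m(R(p^e\Gamma))$, so it is killed by some $[c']\ne0$ independent of $e$. Hence $V\eta\in\wt{0^*_{\Gamma,n+1}}$ if and only if $\eta\in\wt{0^*_{p\Gamma,n}}$. Now use $p=VF$.

(2) The module $\wt{0^*_{\Gamma,1}}$ is Matlis dual to the quotient of $\omega_R(-\rdown\Gamma)$ by the usual test module, which is supported on $V(c)$. So a power $c_0$ of $c$ kills every $\wt{0^*_{p^j\Gamma,1}}$. We show by induction on $n$ that $[c_0]^2$ kills every $\wt{0^*_{p^j\Gamma,n}}$. For $\eta$ in this module, $[c_0]\eta=V\eta'$ with $\eta'\in\wt{0^*_{p^{j+1}\Gamma,n-1}}$, and so $[c_0]^2\eta=V([c_0]^p\eta')=0$.

(3) The $i$-th cohomology sheaf of the cone of $W_n\cO_X(\Gamma)\to R\mu_*W_n\cO_Z(\Gamma)$ has support of dimension at most $d-1-i$. Hence the map on $H^d_\m$ is surjective, and its kernel is killed by some $[c']\neq0$. We can choose $c'$ to work for all $p^e\Gamma$. As $F$ preserves these kernels, the assertion follows.
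\end{proof}

Suppose that $\rdown\Delta=0$. By the local cohomology criterion of \cite[Section~3]{TWY24}, the pair $(R,\Delta)$ is $n$-quasi-$F^e$-split if and only if the kernel of $F^e$ on $H^d_\m(W_n\cO_X(K_X+\Delta))$ maps to zero in $H^d_\m(\omega_R)$. Passing to the limit,
\begin{equation}\label{eq:split}
(R,\Delta)\text{ is quasi-$F^e$-split}\iff\ol{\Ker\bigl(F^e|_{M_X(K_X+\Delta)}\bigr)}=0.
\end{equation}
This property is preserved when $\Delta$ is decreased.

\begin{lemma}\label{lem:first}
If $R$ is regular, then $\qfpt(R;D)=\sup\{t\in\Q_{\ge0}\mid\tau^q(R,tD)=R\}$.
\end{lemma}

\begin{proof}
We may take $K_R=0$ and $D=\dv(f)$. The inequality $\ge$ holds because $\Ker F^e\subseteq T^*(tD)$. Conversely, suppose that $\tau^q(R,tD)\ne R$, and let $t'>t$ with $\rdown{t'D}=0$. Take $\eta\in T^*(tD)$ with non-zero image in $H^d_\m(R)$. By Lemma~\ref{lem:tight}, there is $N$ with $[f]^NF^e\eta=0$ for all $e$. If $N/p^e\le t'-t$, then $F^e$ kills the image of $\eta$ in $M_X(t'D)$, so $(R,t'D)$ is not quasi-$F^e$-split.
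\end{proof}

\subsection{Alterations}
We need an alteration whose boundary supports an anti-ample divisor. Koll\'ar and Witaszek \cite{KW21} construct alterations with an anti-ample exceptional divisor, but do not make the exceptional locus normal crossing. To arrange this, we repeat de Jong's induction \cite{dJ96,dJ97} with one extra condition.

\begin{lemma}\label{lem:alt}
Let $X'$ be a projective variety, $T'\subsetneq X'$ a closed subset, and $k\subseteq K_0\subseteq k(X')$ a subfield of finite index. There are a projective alteration $\rho\colon Y\to X'$ with $Y$ smooth and a simple normal crossing divisor $E\supseteq\rho^{-1}(T')$ such that
\begin{enumerate}
\item $\rho$ is quasi-finite on $Y\setminus E$, and
\item $k(Y)/K_0$ is normal and $\Aut(k(Y)/K_0)$ acts on $(Y,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n=\dim X'$, the case $n=0$ being clear. We may enlarge $T'$. We may also replace $X'$ by a projective alteration, provided that we add its non-quasi-finite locus to the preimage of $T'$. Choose a purely transcendental subfield $F_0\subseteq K_0$ of transcendence degree $n-1$. We may then assume that $k(X')/K_0$ is normal, that its automorphism group acts on $(X',T')$, and that $F_0$ defines a morphism $X'\to\mathbb P^{n-1}$.

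Take the compositum with a large finite normal extension of $F_0$, normalize, and apply flattening \cite{RG71} equivariantly. We obtain an equivariant flat family of curves $X'\to S$ whose generic fibre is smooth and geometrically connected, and for which the horizontal part $T'_h$ of $T'$ is flat and generically \'etale over $S$.

By \cite[Theorems~1.1 and~1.5]{Tem10}, after an alteration $S'\to S$ the base change of $(X',T'_h)$ has a stable modification $(C,\Sigma)$. This is a projective semistable multipointed curve over $S'$ with the same generic fibre. We may take $S'$ normal and projective, with $k(S')/F_0$ normal and $\Aut(k(S')/F_0)$ acting on $S'$. Then $k(C)/K_0$ is normal, and its automorphism group acts on $(C,\Sigma)$ by uniqueness \cite[Corollary~1.3]{Tem10}.

The map $C\to X'$ is quasi-finite along the generic fibre of $C\to S'$. So there is a closed subset $T_S\subsetneq S'$ over whose complement $C\to S'$ is smooth, $C\to X'$ is quasi-finite, and the preimage of $T'$ lies in $\Sigma$. Apply the induction hypothesis to $(S',T_S,F_0)$, obtaining $(S'',E'')$. The variety $C\times_{S'}S''$, with boundary the union of the preimages of $\Sigma$ and $E''$, is toroidal \cite[3.3]{dJ96}. Take its functorial toroidal resolution \cite[Expos\'e~VIII, \S3.4]{ILO14}, and blow up the strata to make the boundary simple normal crossing. These operations are projective and equivariant, and they are isomorphisms outside the boundary. This gives $(Y,E)$.
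\end{proof}

\begin{proposition}\label{prop:alt}
Let $T\subsetneq X$ be closed. There are a projective alteration $\pi\colon Y\to X$ with $Y$ smooth, a simple normal crossing divisor $E\supseteq\pi^{-1}(T)$, and an effective divisor $A$ supported on $E$ such that $-A$ is ample.
\end{proposition}

\begin{proof}
Take a projective alteration $X_1\to X$ with $X_1$ smooth. Since it is generically finite and $X$ is affine, every line bundle on $X_1$ has a non-zero section. So $X_1$ has an effective anti-ample divisor $A_1$. Apply Lemma~\ref{lem:alt} to a compactification of $X_1$, with $K_0=k(X_1)$ and with $T'$ containing $A_1$ and the preimage of $T$. Let $\rho\colon Y\to X_1$ be the restriction of the result.

Choose an effective ample divisor $H$ on $Y$ invariant under $G=\Aut(k(Y)/K_0)$. The group $G$ is transitive on the prime divisors dominating a given prime divisor of $X_1$. Hence $A_2:=\rho^*\rho_*H-(\deg\rho)H$ is $\rho$-exceptional, and so it is supported on $E$. It is $\rho$-anti-ample, hence effective by the negativity lemma applied to the Stein factorization. Take $A=A_2+N\rho^*A_1$ with $N\gg0$.
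\end{proof}

\subsection{A stabilization lemma}

\begin{lemma}\label{lem:stab}
Let $S$ be a complete Noetherian local ring, and let $H_0\subseteq H_1\subseteq\cdots$ be submodules of an Artinian $S$-module, with union $H_\infty$. If $\Ann(H_{i+1}/H_i)\subseteq\sqrt{\Ann(H_\infty/H_i)}$ for all $i$, then the chain stabilizes.
\end{lemma}

\begin{proof}
The Matlis duals $Q_i=(H_\infty/H_i)^\vee$ form a descending chain of finite modules with $\Supp Q_i=\Supp(Q_i/Q_{i+1})$. This support is independent of $i$ for $i\gg0$. Suppose that it has a generic point $\mathfrak p$. Then the modules $(Q_i)_{\mathfrak p}$ have finite length for $i\gg0$, so $(Q_i/Q_{i+1})_{\mathfrak p}=0$ for $i\gg0$, a contradiction.
\end{proof}

\section{Torsion in the local cohomology of Witt divisorial sheaves}

\begin{notation}\label{not:family}
Let $B$ and $D\geq0$ be $\Q$-divisors on $X$, each having a positive multiple that is principal. For $b\in\Z$ and $s\in\R$, set
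\[
\Delta_{b,s}:=bB+sD.
\]
Let $(Y,E,A)$ be as in Proposition~\ref{prop:alt}, for some $T\supseteq\Supp B\cup\Supp D$.
\end{notation}

The goal of this section is the following uniform bound.

\begin{theorem}\label{thm:torsion}
In Notation~\ref{not:family}, there is an integer $e$ such that $p^eM_Y(\Delta_{b,s})_{\tors}=0$ for all $b\in\Z$ and $s\in\R$.
\end{theorem}

In this section, round-downs are taken on $Y$, and $\Lambda:=\Q_p/\Z_p$. After dividing $D$ by a positive integer, we may assume that $\rdown{\Delta_{b,s}}$ depends only on $b$ and $\rdown s$. We call $s$ \emph{good} if $s-\rdown s<1-1/p$. The family $\Delta_{b,s}$ is periodic in $b$ and $s$ modulo principal divisors. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
\rdown{\Delta_{b,s}+\delta A}=\rdown{\Delta_{b,s}}\quad\text{for all $b$ and all good $s$.}
\end{equation}
A divisor of the form $\rdown{\Delta_{b,s}}$ is called \emph{admissible}, as is a tower consisting of such divisors. Every admissible divisor arises from a good $s$.

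\subsection{Twisted de Rham--Witt complexes}
We use the logarithmic de Rham--Witt complex $W\Omega_Y^\bullet(\log E)$; see \cite[Section~4]{HK94} and \cite{Yao23}. Its sections over an affine open set have the following properties. They are $p$-torsion free; the surjection to $\Omega_Y^\bullet(\log E)$ has kernel $\operatorname{Im}V+\operatorname{Im}dV$; and if $d\omega$ is divisible by $p$, then $\omega\in\operatorname{Im}F$.

For a divisor $P$ supported on $E$, with local equation $g$, put
\[
\cK_P:=[g]^{-1}W\Omega_Y^\bullet(\log E),\qquad d([g]^{-1}\omega)=[g]^{-1}(d\omega-\dlog[g]\wedge\omega).
\]
If $pP\le P'$, then $p^iF$ in degree $i$ defines a map of complexes $\varphi\colon\cK_P\to\cK_{P'}$.

\begin{lemma}\label{lem:drw}
\begin{enumerate}
\item The map $\cK_P/p\to\Omega_Y^\bullet(\log E)(P)$ is a quasi-isomorphism.
\item If $\rdown{P'/p}=P$, then $p^{d+1}$ kills the kernel of $\varphi\colon H^i_\m(\cK_P/p^r)\to H^i_\m(\cK_{P'}/p^r)$ for all $i$ and $r$.
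\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is surjective with kernel $(V\cK_{pP}+dV\cK_{pP})/p\cK_P$. Let $V\omega+dV\omega'$ be a cycle in this kernel, and write $\omega=[g]^{-p}\omega_0$. Then $d\omega=FdV\omega$ is divisible by $p$, and hence so is $d\omega_0$. Thus $\omega_0=F\omega_1$ and $V\omega=p[g]^{-1}\omega_1$. So the cycle is a boundary.

(2) By (1) and \cite[Lemma~3.3]{Har98}, the map $\cK_{pP}\to\cK_{P'}$ is a quasi-isomorphism modulo $p$, and hence modulo $p^r$. So we may assume $P'=pP$. Then $p^{d-i}V$ in degree $i$ is a map of complexes whose composite with $\varphi$ is $p^{d+1}$.
\end{proof}

\begin{lemma}\label{lem:good}
There is an integer $e_0\geq1$ with the following properties.
\begin{enumerate}
\item $p^{e_0}H^{d-1}_\m(\cK_P/p^r)=0$ for every admissible $P$ and every $r$.
\item If $\Delta=\Delta_{b,s}$ with $s$ good, then for every $n$ the kernel of
\[
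\varphi^n\colon H^d_\m(\cK_{\rdown\Delta}\otimes\Lambda)\to H^d_\m(\cK_{\rdown{p^n\Delta}}\otimes\Lambda)
\]
is killed by $p^{e_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{b,s}$ with $s$ good, and put $Q_n:=\rdown{p^n(\Delta+\delta A)}$. Then $Q_0=\rdown\Delta$ by \eqref{eq:gap}. Let $\mathcal E$ range over the finitely many vector bundles $\Omega_Y^a(\log E)$ and $F_*\cO_Y(E')/\cO_Y$, where $0\le E'\le(p-1)E$. The divisors $Q_n-\rdown{p^n\delta}A$ lie in finitely many linear equivalence classes. By duality and Serre vanishing, there is $n_0\geq1$ independent of $(b,s)$ such that
\[
H^i_\m(\mathcal E(Q_n))=0\qquad(i<d,\ n\ge n_0).
\]

Let $n\ge n_0$. Lemma~\ref{lem:drw}(1) gives $H^{d-1}_\m(\cK_{Q_n}/p^r)=0$. Modulo $p$, the cone of $\varphi\colon\cK_{Q_n}\to\cK_{Q_{n+1}}$ is an iterated extension of
\[
F_*\cO_Y(Q_{n+1})/\cO_Y(Q_n),\quad\Omega_Y^a(\log E)(Q_n)[1-a],\quad\Omega_Y^a(\log E)(Q_{n+1})[-a]\qquad(a\ge1).
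\]
So $H^{d-1}_\m$ of this cone vanishes modulo every $p^r$, and $\varphi$ is injective on $H^d_\m(\cK_{Q_n}\otimes\Lambda)$.

Put $e_0=(d+1)n_0$. Both assertions now follow by applying Lemma~\ref{lem:drw}(2) to the first $n_0$ steps. For (2), note that $\varphi^n\colon\cK_{Q_0}\to\cK_{Q_n}$ factors through $\cK_{\rdown{p^n\Delta}}$.
\end{proof}

\subsection{Torsion classes as sequences}
Let $\iota\colon\cN_P\to\cK_P$ be the kernel of $\cK_P\to\cO_Y(P)$. Its term in degree zero is $VW\cO_Y(pP)$. The divided Frobenius $\varphi_1=\varphi/p\colon\cN_P\to\cK_{pP}$ is a map of complexes, given by $Va\mapsto a$ in degree zero. Since $p\cK_P\subseteq\cN_P$, the kernel of $\iota$ on cohomology is killed by $p$.

For an admissible tower $P_\bullet$, let $\cY(P_\bullet)$ be the group of torsion elements $(y_j)_{j\ge0}$ of $\prod_jH^d_\m(\cN_{P_j}\otimes\Lambda)$ such that
\begin{equation}\label{eq:seq}
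\iota y_0=0,\qquad\iota y_{j+1}=\varphi_1y_j\quad(j\ge0).
\end{equation}

\begin{proposition}\label{prop:seq}
There is a surjection $y\colon M_Y(P_\bullet)_{\tors}\to\cY(P_\bullet)$ such that $y(V\eta)=(0,y(\eta))$. Its kernel is the image of the map
\begin{equation}\label{eq:ker}
H^{d-1}_\m\Bigl(\prod_j\cK_{P_j}/p^{e_0}\Bigr)\xrightarrow{\ \Sigma\ }H^{d-1}_\m(W\cO_Y(P_\bullet)/p^{e_0})\to M_Y(P_\bullet),
\end{equation}
where $\Sigma((a_j)_j)=\sum_jV^ja_j$ in degree zero. In particular, $p^{e_0}\Ker y=0$.
\end{proposition}

\begin{proof}
We first show that the sequence of complexes
\begin{equation}\label{eq:tel}
0\to\prod_{j\ge0}\cN_{P_j}\xrightarrow{\ \Theta\ }\prod_{j\ge0}\cK_{P_j}\xrightarrow{\ \Sigma\ }W\cO_Y(P_\bullet)\to0
\end{equation}
is exact, where $\Theta(z)_j=z_j-\varphi_1z_{j-1}$ and $z_{-1}=0$. The equation $\Theta(z)=a$ determines $z$ recursively by $z_j=a_j+\varphi_1z_{j-1}$. So $\Theta$ is injective, and it is bijective in positive degrees. In degree zero, $\Sigma$ is surjective and $\Sigma\Theta=0$. If $\sum_jV^ja_j=0$, then inductively $z_j+Va_{j+1}+V^2a_{j+2}+\cdots=0$. Hence $z_j\in\cN_{P_j}^0$, and the recursion can be continued. This proves exactness.

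The terms of \eqref{eq:tel} are $p$-torsion free, so we may tensor with $\Lambda$. We have
\[
H^i_\m\Bigl(\bigl(\prod_j\cK_{P_j}\bigr)\otimes\Lambda\Bigr)=\varinjlim_r\prod_jH^i_\m(\cK_{P_j}/p^r).
\]
For $i=d-1$, this is killed by $p^{e_0}$. For $i=d$, it is the torsion subgroup of $\prod_jH^d_\m(\cK_{P_j}\otimes\Lambda)$. Indeed, $H^d_\m(\cK_{P_j}/p^r)$ surjects onto the $p^r$-torsion of $H^d_\m(\cK_{P_j}\otimes\Lambda)$, and by Lemma~\ref{lem:good}(1) the kernel dies in $H^d_\m(\cK_{P_j}/p^{r+e_0})$. The same holds for the complexes $\cN_{P_j}$, with $e_0+1$ in place of $e_0$.

The long exact sequence thus gives a surjection $H^{d-1}_\m(W\cO_Y(P_\bullet)\otimes\Lambda)\to\cY(P_\bullet)$, whose kernel is the image of $H^{d-1}_\m(\prod_j\cK_{P_j}/p^{e_0})$. Its source is an extension of $M_Y(P_\bullet)_{\tors}$ by a divisible group. By \eqref{eq:seq}, we always have $p^{j+1}y_j=0$. So the divisible group lies in the kernel, which is killed by $p^{e_0}$, and is therefore zero. Finally, inserting $0$ as a first coordinate commutes with $\Theta$ and covers $V$.
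\end{proof}

Lemma~\ref{lem:good} controls $y_j$ when $p^js$ is good. To treat long runs of the digit $p-1$ in the expansion of $s$, we use the admissible towers
\[
P^{b,s}_j:=\rdown{\Delta_{p^jb,\,p^js-1}}\qquad(b,s\in\Z).
\]
They describe the limit from the left at an integer, and $P^{b,s}_{\bullet+1}=P^{pb,ps}_\bullet$.

\begin{proposition}\label{prop:left}
There is an integer $e_1$ such that $p^{e_1}\cY(P^{b,s}_\bullet)=0$ for all $b,s\in\Z$.
\end{proposition}

\begin{proof}
Put $T_e=T_e^{b,s}:=\{\eta\in M_Y(P^{b,s}_\bullet)\mid p^e\eta\in\Ker y\}$, and let $T_\infty$ be the union, which is the torsion subgroup. We omit the superscripts; each statement below is made for all $(b,s)$ at once. By Proposition~\ref{prop:seq} and $p=VF$,
\begin{equation}\label{eq:FV}
V\eta\in T_e\iff\eta\in T_e,\qquad F\eta\in T_e\iff\eta\in T_{e+1}.
\end{equation}
Moreover, $T_e$ is $V$-adically closed, because it is killed by $p^{e+e_0}$ and $y(\eta)_j$ depends only on $\eta$ modulo $V^{j+1}$.

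Multiplication by the Teichm\"uller lift of a $p^{e_0}$-th power commutes with $d$ modulo $p^{e_0}$. By \eqref{eq:ker}, this has two consequences. First, $T_e$ is stable under $[a]$ for $a\in\cO(X)^{p^{e_0}}$, and hence, being closed, for $a\in S:=\widehat R^{p^{e_0}}$. Second, choose $N$ such that $NB$ and $ND$ are divisors of $p^{e_0}$-th powers. Then, up to isomorphism, the chain $(T_e^{b,s})_e$ depends only on $(b,s)$ modulo $N$.

\begin{claim}\label{cl:gabber}
If $a\in S$ satisfies $a\ol{T_{e+1}}\subseteq\ol{T_e}$, then $[a]^4T_\infty\subseteq T_e$.
\end{claim}

Let $\eta\in T_{e+1}$. Then $[a]\eta=\tau+V\eta'$ with $\tau\in T_e$, and $\eta'\in T_{e+1}$ by \eqref{eq:FV}. Thus
\[
[a]^2\eta=[a]\tau+V\bigl([a]^2\cdot[a]^{p-2}\eta'\bigr).
\]
Iterating and using closedness, we get $[a]^2T_{e+1}\subseteq T_e$. Now assume $[a]^4T_{e+r}\subseteq T_e$, and let $\eta\in T_{e+r+1}$. Then $F([a]^2\eta)=[a]^{2p}F\eta\in T_e$. So $[a]^2\eta\in T_{e+1}$, and $[a]^4\eta\in T_e$. The claim follows by induction on $r$.

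By the claim, Lemma~\ref{lem:stab} applies to the chain $\bigoplus_{0\le b,s<N}\ol{T_e^{b,s}}$. Hence $\ol{T_{e_1+1}}=\ol{T_{e_1}}$ for some $e_1$. The claim with $a=1$ gives $T_\infty=T_{e_1}$, and the assertion follows from the surjectivity of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $P_j=\rdown{p^j\Delta_{b,s}}$ and $(y_j)_j\in\cY(P_\bullet)$. By Proposition~\ref{prop:seq}, it suffices to show that $p^{e_0+e_1+1}y_j=0$ for every $j$.

Suppose that $p^js$ is good. By \eqref{eq:seq}, we have $\varphi^n(\iota y_j)=p^n\iota y_{j+n}$. This vanishes for $n\gg0$, since the whole sequence is torsion. Lemma~\ref{lem:good}(2) gives $p^{e_0+1}y_j=0$.

Suppose that $p^js$ is not good. Let $i\ge0$ be minimal such that none of $p^is,\dots,p^js$ is good. Either $i=0$ or $p^{e_0+1}y_{i-1}=0$, so $(p^{e_0+1}y_{i+n})_{n\ge0}$ belongs to $\cY(P_{\bullet+i})$. Put $b'=p^ib$ and $s'=\rdown{p^is}+1$. Then $\rdown{p^{i+n}s}\le p^ns'-1$ for all $n$, with equality for $n\le j-i$. We therefore have a map $\cY(P_{\bullet+i})\to\cY(P^{b',s'}_\bullet)$ which is the identity on the coordinate $n=j-i$. Proposition~\ref{prop:left} gives $p^{e_0+e_1+1}y_j=0$.
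\end{proof}

\section{Discreteness and rationality of quasi-$F$-jumping numbers}

\begin{notation}\label{not:Z}
Let $B$ and $D$ be as in Notation~\ref{not:family}. Choose $0\neq c\in\cO(X)$ such that $X_c$ is regular and disjoint from their supports, and take $(Y,E,A)$ for $T=V(c)$. Let $L=k(X)$, and let $L'$ be the normal closure of $k(Y)/L$. By flattening \cite{RG71}, there is a normal projective birational model $Z\to X$ whose normalization $Z'$ in $L'$ dominates $Y$. In this section, round-downs are taken on $Z$.
\end{notation}

\begin{proposition}\label{prop:Z}
There is an integer $m\geq1$ such that the following hold for $\Delta=\Delta_{b,s}$, for all $b\in\Z$ and $s\in\Q$.
\begin{enumerate}
\item $p^{m-1}M_Z(\Delta)_{\tors}=0$.
\item $\ol{T^*(\Delta)}$ is the preimage of $\ol{M_Z(\Delta)_{\tors}}$ in $H^d_\m(\cO_X(\Delta))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta\in T^*(\Delta)$. By Lemma~\ref{lem:tight}, there is $N$ with $[c]^NF^i\eta=0$ for all $i$. So the image of $\eta$ in $M_Y(\Delta+Np^{-i}\dv(c))$ is torsion. By Theorem~\ref{thm:torsion}, applied to $(\Delta,\dv(c))$ in place of $(B,D)$, these images are killed by a power of $p$ independent of $i$. For fixed $n$ and $i\gg0$, we have $W_n\cO_Y(\Delta+Np^{-i}\dv(c))=W_n\cO_Y(\Delta)$. Hence the image of $\eta$ in $M_Y(\Delta)$ is torsion. By Theorem~\ref{thm:torsion} for $(B,D)$, it is killed by $p^e$, with $e$ independent of $(b,s)$.

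Let $G=\Aut(L'/L)$, and choose $r$ with $(L'^G)^{p^r}\subseteq L$. The operator $p^r\sum_{\sigma\in G}\sigma$ maps $W\cO_{Z'}(\Delta)$ to $W\cO_Z(\Delta)$. Thus $p^r|G|$ kills the kernel of $M_Z(\Delta)\to M_{Z'}(\Delta)$, and $p^{e+r}|G|$ kills the image of $T^*(\Delta)$ in $M_Z(\Delta)$.

By Lemma~\ref{lem:tight}(1) and (3), it follows that $T^*(\Delta)$ is the preimage of $M_Z(\Delta)_{\tors}$. Both assertions now follow from the surjectivity of $M_X\to M_Z$ for $\Delta$ and for $p\Delta$.
\end{proof}

\subsection{A recursion modulo $p^m$}
Fix $m$ as in Proposition~\ref{prop:Z}. Put
\[
\mathbf W:=W(L)/p^m,\qquad\mathbf W(\Delta):=W\cO_Z(\Delta)/p^m\subseteq\mathbf W.
\]
These are modules over $W_m(L)$ and $W_m\cO_Z$, respectively, via $F^m$. We have $H^d_\m(\mathbf W(\Delta))=M_Z(\Delta)/p^m$. Since $p^m=Vp^{m-1}F$, there is an exact sequence
\begin{equation}\label{eq:four}
0\to\cO_Z(\Delta)\xrightarrow{\ \alpha\ }\mathbf W(p\Delta)\xrightarrow{\ V\ }\mathbf W(\Delta)\to\cO_Z(\Delta)\to0,\qquad\alpha(a)=p^{m-1}[a^p].
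\end{equation}
The module $\mathbf W$ is not finitely generated, but the next lemma allows us to work in a finitely generated part of it. Call $w\in\mathbf W$ \emph{bounded} if it lifts to $H^0(Z,W\cO_Z(Q))$ for some divisor $Q$. Bounded elements form a submodule, and by \eqref{eq:four}, $w$ is bounded whenever $Vw$ is.

\begin{lemma}\label{lem:finite}
Let $\Gamma\subseteq L^\times$ be a finitely generated subgroup. There is a finitely generated $W_m(L)$-submodule $\cS\subseteq\mathbf W$, consisting of bounded elements, such that $[\gamma]\in\cS$ for all $\gamma\in\Gamma$ and $V^{-1}(\cS)\subseteq\cS$.
\end{lemma}

\begin{proof}
The map $d\colon\mathbf W\to W\Omega^1_L/p^m$ is $W_m(L)$-linear. Its kernel is generated by $1$, since $d^{-1}(p^mW\Omega^1_L)=F^mW(L)$ (see \cite[I.3.21]{Ill79} and \cite{BLM21}). Let $\mathcal L\subseteq W\Omega^1_L/p^m$ be the submodule generated by the elements $[\gamma]\dlog[\gamma']$ with $\gamma,\gamma'\in\Gamma$. It is stable under $F$, and it is finitely generated because $\Gamma/\Gamma^{p^m}$ is finite.

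Let $\cS$ be the module of bounded elements of $d^{-1}(\mathcal L)$. It contains every $[\gamma]$, and it is finitely generated because $W_m(L)$ is Noetherian. If $Vw\in\cS$, then $dw=FdVw\in\mathcal L$, so $w\in\cS$.
\end{proof}

Choose $N$ such that $NB$ and $ND$ are divisors of $p^m$-th powers. Modulo such divisors, there are only finitely many divisors $P=\rdown{\Delta_{b,s}}$. For each representative $P$, choose finitely many local generators of $\cO_Z(P)$ over $\cO_Z^{p^m}$ on a finite affine cover. Let $\Gamma$ be the group generated by all of them, and take $\cS$ as in Lemma~\ref{lem:finite}.

There is then a coherent $W_m\cO_Z$-submodule $\cS_P\subseteq\mathbf W(P)$ which has generic stalk $\cS$ and surjects onto $\cO_Z(P)$. Indeed, let $w$ run through a finite set of generators of $\cS$ containing the Teichm\"uller lifts of the chosen local generators. Let $Q_w$ bound $w$, with $Q_{[\gamma]}=-\dv(\gamma)$, and put
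\[
\cS_P:=\sum_wF^m\bigl(W_m\cO_Z((P-Q_w)/p^m)\bigr)\,w.
\]
We extend the definition to all $P=\rdown{\Delta_{b,s}}$ by $\cS_{P+p^m\dv(g)}:=[g]^{-p^m}\cS_P$.

\begin{definition}
For $b\in\Z$ and $s\in\R$, we set
\[
\kappa_{b,s}:=\Ker\bigl(H^d_\m(\cS_{\rdown{\Delta_{b,s}}})\to M_Z(\Delta_{b,s})/p^m\bigr).
\]
\end{definition}

This is a submodule of an Artinian $W_m(\widehat R)$-module. It increases with $s$ on every interval where $\rdown{\Delta_{b,s}}$ is constant. Under multiplication by the elements $[g]^{p^m}$, it is periodic in $b$ and $s$ with period $N$.

\begin{proposition}\label{prop:rec}
Let $\Delta=\Delta_{b,s}$, $P=\rdown\Delta$ and $P'=\rdown{p\Delta}$.
\begin{enumerate}
\item There is an order-preserving map $\Psi$ from submodules of $H^d_\m(\cS_{P'})$ to submodules of $H^d_\m(\cS_P)$, depending only on $P'$, such that $\kappa_{b,s}=\Psi(\kappa_{pb,ps})$. For $a\in\widehat R$, if $[a]^p\kappa\subseteq\kappa'$, then $[a]\Psi(\kappa)\subseteq\Psi(\kappa')$.
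\item If $s\in\Q$, then $\ol{T^*(\Delta)}$ is determined by $P'$ and $\kappa_{pb,ps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $P=\rdown{P'/p}$. Put $\cS':=\{w\in\mathbf W(p\Delta)\mid Vw\in\cS_P\}$. Comparing \eqref{eq:four} for $\Delta$ and for $P$ shows that $\cS'\subseteq\mathbf W(pP)$, so $\cS'$ depends only on $P$. It also gives an exact sequence
\[
0\to\cO_Z(P)\xrightarrow{\ \alpha\ }\cS'\xrightarrow{\ V\ }\cS_P\to\cO_Z(P)\to0.
\]
So $\cS'$ is coherent over $W_m\cO_Z$ acting via $F^{m+1}$. Put $\cS'':=\cS'+\cS_{P'}\subseteq\mathbf W(p\Delta)$. Since $V^{-1}(\cS)\subseteq\cS$, the quotient $\cS''/\cS_{P'}$ vanishes at the generic point. Hence the second map in
\[
H^d_\m(\cS')\xrightarrow{\ i_1\ }H^d_\m(\cS'')\xleftarrow{\ i_2\ }H^d_\m(\cS_{P'})
\]
is surjective. It follows that
\begin{equation}\label{eq:kprime}
\Ker\bigl(H^d_\m(\cS')\to M_Z(p\Delta)/p^m\bigr)=i_1^{-1}i_2(\kappa_{pb,ps}).
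\end{equation}

(1) The sequence
\[
0\to\cS'\xrightarrow{(V,-1)}\cS_P\oplus\mathbf W(p\Delta)\xrightarrow{(1,V)}\mathbf W(\Delta)\to0
\]
is exact. Taking $H^d_\m$, we see that $\kappa_{b,s}$ is the image of \eqref{eq:kprime} under $V$. So $\Psi(\kappa):=V(i_1^{-1}i_2(\kappa))$ works. Its last property follows from $[a]Vw=V([a]^pw)$.

(2) Let $\eta\in M_Z(\Delta)$ have image $\bar\eta\in H^d_\m(\cO_Z(P))$. The image of $\alpha(\bar\eta)$ in $M_Z(p\Delta)/p^m$ is $p^{m-1}F\eta$. If $\eta$ is torsion, this vanishes by Proposition~\ref{prop:Z}(1). Conversely, if $p^{m-1}F\eta=p^m\eta'$, then $\eta-V\eta'$ is a lift of $\bar\eta$ killed by $p^m$. Therefore $\ol{M_Z(\Delta)_{\tors}}$ is the preimage of \eqref{eq:kprime} under $\alpha$. We conclude by Proposition~\ref{prop:Z}(2).
\end{proof}

\subsection{Proof of rationality}
Let $\mathbb T=(\Z/N\Z)\times(\R/N\Z)$, a finite union of circles. Let $J\subseteq\mathbb T$ be the set of $(b,s)$ such that the function
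\[
s'\longmapsto\bigl(\rdown{\Delta_{b,s'}},\ \kappa_{b,s'}\bigr)
\]
is not constant on any neighbourhood of $s$.

\begin{proposition}\label{prop:J}
The set $J$ is finite, and $s\in\Q$ for every $(b,s)\in J$.
\end{proposition}

\begin{proof}
The set $J$ is closed, and $pJ\subseteq J$ by Proposition~\ref{prop:rec}(1). As $s'$ decreases to $s$, the divisor $\rdown{\Delta_{b,s'}}$ is eventually constant, and the modules $\kappa_{b,s'}$ form a descending chain in an Artinian module. So $J$ misses an open interval immediately to the right of each point. In particular, $J$ is countable.

We show that no periodic point of multiplication by $p$ is an accumulation point of $J$. Let $p^\ell(b,s)=(b,s)$ in $\mathbb T$ with $\ell\geq1$, and take $\epsilon>0$ small. By Proposition~\ref{prop:rec}(1) and periodicity, the ascending chain $H_i:=\kappa_{b,\,s-\epsilon p^{-\ell i}}$ satisfies $H_{i+1}=\Phi(H_i)$, where $\Phi$ is a composite of $\ell$ maps $\Psi$ and is independent of $i$.

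Suppose that $a\in\widehat R$ and $[a]H_{i+1}\subseteq H_i$. If $[a]^2H_{i+r}\subseteq H_i$, then $[a]^{p^\ell}H_{i+r}\subseteq H_i$. Applying $\Phi$ gives $[a]H_{i+r+1}\subseteq H_{i+1}$, and hence $[a]^2H_{i+r+1}\subseteq H_i$. By induction, $[a]^2H_\infty\subseteq H_i$. Since the kernel of $W_m(\widehat R)\to\widehat R$ is nilpotent, Lemma~\ref{lem:stab} applies, and the chain stabilizes. By monotonicity, $\kappa_{b,s'}$ is constant for $s'$ immediately to the left of $s$, as required.

The set $J'$ of accumulation points of $J$ is closed. It is stable under multiplication by $p$, because this map is locally injective. Suppose $J'\ne\emptyset$. By compactness, it contains a minimal non-empty closed stable subset $J_0$. Being countable and compact, $J_0$ has an isolated point. The accumulation points of $J_0$ thus form a proper closed stable subset, which must be empty. So $J_0$ is finite and contains a periodic point, a contradiction.

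Hence $J$ is finite. If $(b,s)\in J$, then $p^is\equiv p^js\pmod N$ for some $i\ne j$, so $s$ is rational.
\end{proof}

\begin{theorem}[Theorem~\ref{A}]\label{thm:main}
Let $\Delta$ and $D$ be effective $\Q$-divisors on $\Spec R$ such that $K_R+\Delta$ and $D$ are $\Q$-Cartier. There is a closed discrete subset $\Sigma\subseteq\R$, consisting of rational numbers, such that $\tau^q(R,\Delta+tD)$ is constant for rational $t\geq0$ in each component of $\R\setminus\Sigma$.
\end{theorem}

\begin{proof}
After shrinking $X$, we may use Notation~\ref{not:Z} with $B=K_X+\Delta$. Put $\Sigma=\{t\in\R\mid(p,pt)\in J\}$, and apply Propositions~\ref{prop:rec}(2) and~\ref{prop:J}.
\end{proof}

Corollary~\ref{B} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:first}.

\section{The set of quasi-$F$-pure thresholds}

\subsection{A criterion in terms of monomials}

\begin{notation}\label{not:mono}
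Let $X=\mathbb A^d_k$, let $R$ be its local ring at the origin, and put $q:=p^2$. Let $v$ be the $p$-adic valuation. For $\lambda\in\Z[1/p]^d$, let $\den\lambda$ be the least $n\ge0$ with $p^n\lambda\in\Z^d$.

The ring $\wt W:=W(k[x_1,\dots,x_d]_{\mathrm{perf}})$ is the $p$-adic completion of $W(k)[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}]$. It acts on the $p$-adic completion $\wt M$ of $\bigoplus W(k)x^{-\lambda}$, where $\lambda$ runs over $\Z[1/p]_{>0}^d$, by discarding every monomial with a non-negative exponent. The bijection $F$ multiplies exponents by $p$ and acts on $W(k)$ as Frobenius, and $V=pF^{-1}$. By the description of the Witt vectors of a Laurent polynomial ring \cite[I.2]{Ill79},
\[
M:=M_X(0)=\Bigl\{\sum b_\lambda x^{-\lambda}\in\wt M\Bigm|v(b_\lambda)\ge\den\lambda\Bigr\}.
\]
\end{notation}

We use three elementary facts.
\begin{itemize}
\item[(M1)] For $\gamma\in\Z[1/p]_{\ge0}$, we have $[x+y]^\gamma=\sum_\theta C(\gamma,\theta)x^{\gamma-\theta}y^\theta$, where $\theta\in\Z[1/p]\cap[0,\gamma]$ and $C(\gamma,\theta)=\lim_r\binom{p^r\gamma}{p^r\theta}\in\Z_p$. By Kummer's theorem, $v(C(\gamma,\theta))$ is the number of carries in the base $p$ addition of $\theta$ and $\gamma-\theta$.
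\item[(M2)] Let $\nu$ be a non-trivial monomial valuation with non-negative weights. If $\nu(x^\lambda)\le\nu(g)$, then $[g]x^{-\lambda}=0$.
\item[(M3)] If all exponents occurring in $G\in\wt W$ are positive, then the constant term $\langle G,\eta\rangle$ of the formal product of $G$ and $\eta\in\wt M$ satisfies $\langle aG,\eta\rangle=\langle G,a\eta\rangle$ for $a\in\wt W$. The same applies to constant terms with respect to a subset of the variables.
\end{itemize}

\begin{lemma}[{cf.~\cite[Theorem~6.9]{Yos25}}]\label{lem:crit}
Let $f\neq0$ be a polynomial vanishing at the origin, and let $t\in\Z[1/p]_{>0}$. If there is $\eta\in(x_1\cdots x_d)^{-1}+VM$ with $[f]^{qt}F^2\eta=0$, then $\qfpt(f)\le t$. Otherwise, $\qfpt(f)\ge t$.
\end{lemma}

\begin{proof}
The equation is equivalent to $[f]^t\eta=0$. Multiplication by a non-zero polynomial $g$ is surjective on $H^d_\m(R)$, so $[g]$ is surjective on $M$ and on $VM$.

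Put $\Delta=t\dv(f)$. If $\rdown\Delta\geq\dv(g)$ for some $g\in\m$, then $\qfpt(f)\leq t$, and such an $\eta$ exists because $[g](x_1\cdots x_d)^{-1}\in VM$. Otherwise $\rdown\Delta=0$ on $\Spec R$. Then $M\to M_X(\Delta)$ is surjective and induces the identity on $H^d_\m(R)$. For $p^et\in\Z$, the image of $\eta$ is killed by $F^e$ if and only if $[f]^t\eta=0$. The assertion follows from \eqref{eq:split}, because every non-zero submodule of $H^d_\m(R)$ contains $(x_1\cdots x_d)^{-1}$.
\end{proof}

Both families of examples start from the same computation in two variables $x,z$. Let $a>1$ be an integer with $a\equiv1\pmod p$, and put
\[
g_1:=x^{q-p-2}z^{q-2}(x+z)^p(x+z^a),\qquad C:=C(p,1),\qquad Z_0:=[x+z^a]\,x^{-2}z^{-2}.
\]
By (M1), we have $v(C)=1$ and
\begin{equation}\label{eq:expand}
x^{-p-2}z^{-2}[x+z]^p=x^{-2}z^{-2}+Cx^{-3}z^{-1}+U,
\end{equation}
where
\[
U=\sum_{\theta\in(0,2)\setminus\Z}C(p,\theta)x^{-2-\theta}z^{\theta-2}\in pVM.
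\]

\begin{lemma}\label{lem:two}
Let $b>a$ be an integer with $2b/a\le a+1$. There is $\eta_0\in(xz)^{-1}+VM$ such that $[g_1]F^2\eta_0=Z_1+Z_2$, with the following properties.
\begin{enumerate}
\item Every monomial $x^{-i}z^{-j}$ of $Z_0$ satisfies $bi+j<b+2b/a$, and every monomial $x^{-i}z^{-j}$ of $Z_1$ satisfies $bi+j\le a+b+1$.
\item $Z_2\in pVM$. For any $\epsilon>0$, every monomial $x^{-i}z^{-j}$ of $xZ_2$ satisfies $ai+j\le a+1+(a-1)\epsilon$ or $j<1-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta_1\in M$ with $[x+z]\eta_1=-(C/p)x^{-(p-1)}z^{-(q+a-1)/p}$, and put $\eta_0=(xz)^{-1}+V\eta_1$. Set $U':=x^{-3}z^{-1}-x^{-2}z^{-1-a}$. Since $F^2V=pF$, equation \eqref{eq:expand} gives
\[
[g_1]F^2\eta_0=[x+z^a]\,(x^{-2}z^{-2}+CU'+U).
\]
As $(x+z^a)U'=-x^{-1}z^{-1-a}$ in $M$, this is the sum of
\[
Z_1:=Z_0-Cx^{-1}z^{-1-a}\quad\text{and}\quad Z_2:=C\bigl([x+z^a]-x-z^a\bigr)U'+[x+z^a]U\in pVM.
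\]
The monomials of $Z_0$ are $x^{-1-\phi}z^{a\phi-2}$ with $0\le\phi<2/a$, which gives (1). In $xZ_2$, a monomial $x^{-i}z^{-j}$ coming from $U'$ has $ai+j=a+1$. One coming from the term $\theta$ of $U$ has $ai+j=(a-1)\theta+2$ and $j\le2-\theta$. Assertion (2) follows by distinguishing $\theta\le1+\epsilon$ from $\theta>1+\epsilon$.
\end{proof}

\subsection{Failure of the ascending chain condition in dimension three}

\begin{theorem}[Theorem~\ref{C}]\label{thm:three}
Let $n>1$ be an integer with $n\equiv1\pmod p$. Put $a=(p^2+1)n$, $b=(p^3-1)n$ and
\begin{align*}
f_n:={}&x^{p^5-p^4-p^3-p^2-1}\,y^{p^5-p^3+p^2}\,z^{p^5-p^3}\\
&\cdot(x+y)^{p^3+1}(x+z)^{p^4+1}(x+z^a)^{p^3+1}(x+z^b)^{p^2+1}.
\end{align*}
Then $p^{-5}(1-1/n)\le\qfpt(f_n)<p^{-5}$.
\end{theorem}

\begin{proof}
Put $t_0=p^{-5}$ and $\epsilon=p^{-3}$, so that $b(1/p+\epsilon)=a(1-\epsilon)$. The pair $(a,b)$ satisfies the assumptions of Lemma~\ref{lem:two}. Put $g_0:=g_1y^{q-1}(x+y)$ and $h_t:=f_n^{qt}/g_0$. Then
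\[
h_{t_0}=x^{1-1/p-\epsilon}\,y^{1/p}\,z\,(x+y)^\epsilon(x+z)^\epsilon(x+z^a)^\epsilon(x+z^b)^{1/p+\epsilon}.
\]

\smallskip\noindent\emph{The upper bound.}
Let $\nu_1,\nu_2,\nu_3$ be the monomial valuations with weights $(b,b,1)$, $(a,0,1)$ and $(0,0,1)$ on $(x,y,z)$. Their values on $h_{t_0}$ are $a+b+1+\epsilon$, $a+1+(a+1)\epsilon$ and $1$. So we can choose $t<t_0$ in $\Z[1/p]$ such that all exponents in $h_t$ are positive and
\[
\nu_1(h_t)\ge a+b+1,\qquad\nu_2(h_t)\ge a+1+(a-1)\epsilon,\qquad\nu_3(h_t)\ge1-\epsilon.
\]
With $\eta_0$ as in Lemma~\ref{lem:two}, we have
\[
[g_0]F^2(y^{-1}\eta_0)=[x+y]\,y^{-1}Z_1+y^{-1}xZ_2+\bigl([x+y]-x-y\bigr)y^{-1}Z_2.
\]
By (M2) and Lemma~\ref{lem:two}, the element $[h_t]$ kills the first term (use $\nu_1$) and the second term (use $\nu_2$ and $\nu_3$). The third term lies in $p^2M$, since $V\xi\cdot V\xi'=pV(\xi\xi')$ and $Z_2\in pVM$. As $[g_0]$ is surjective on $M$, we can write it as $p^2[g_0]\eta_2=[g_0]F^2V^2\eta_2$. Then $[f_n]^{qt}F^2$ kills $y^{-1}\eta_0-V^2\eta_2$. By Lemma~\ref{lem:crit}, $\qfpt(f_n)\le t<t_0$.

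\smallskip\noindent\emph{The lower bound.}
Let $t\in\Z[1/p]$ with $0<t\le t_0(1-1/n)$. Put
\[
c=qt(p^2+1),\qquad\sigma=2\epsilon+c,\qquad\sigma'=\epsilon+a\epsilon+bc.
\]
Since $c\le(1/p+\epsilon)(1-1/n)$, we have
\[
\sigma<1,\qquad a-\sigma'\ge(p^2+1)(1-\epsilon)-\epsilon>1.
\]
Define $G=G_1G_2$, where
\begin{align*}
G_1&:=x^{q-p-1}z^{q-1}[x+z]^{p+\epsilon}[x+z^a]^{1+\epsilon}[x+z^b]^c\,\bigl(x^{1-\sigma}-z^{a-\sigma'}\bigr),\\
G_2&:=x^{-1/p-\epsilon}\,y^{q-1+1/p}\,[x+y]^{1+\epsilon}.
\end{align*}
Since $t<t_0$, the element $G$ is the product of $[f_n]^{qt}$ and an element of $\wt W$ all of whose exponents are positive.

\begin{claim}\label{cl:coef}
The coefficient of $G$ at an exponent $\lambda$ is divisible by $p$ if $\lambda\in\Z^3$, and by $p^2$ if $\lambda\in p\Z^3$. The coefficient of $(xyz)^q$ has valuation exactly $2$.
\end{claim}

The only term of $G_2$ with an integral exponent of $y$ is $C(1+\epsilon,1-1/p)\,y^q$, and its coefficient has valuation $1$. This proves the first assertion.

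The exponents of $x$ in $[x+z]^\epsilon[x+z^a]^\epsilon[x+z^b]^c$ lie in $[0,\sigma]$, and the extreme terms are $z^{\sigma'}$ and $x^\sigma$. Since $\sigma<1$, the part of $G_1$ modulo $p$ with integral exponents of $x$ is
\[
x^{q-p-1}z^{q-1}(x^p+z^p)(x+z^a)(x-z^a)=x^{q-p-1}z^{q-1}(x^p+z^p)(x^2-z^{2a}).
\]
Here every exponent of $x$ is congruent to $\pm1$ modulo $p$. This proves the second assertion.

It remains to compute the coefficient of $(xz)^q$ in $G_1$. The summand $z^{a-\sigma'}$ does not contribute, because $a-\sigma'>1$. A contribution from $x^{1-\sigma}$ uses terms $\theta_1,\theta_2,\theta_3\ge0$ of the three expansions (M1) with
\[
\theta_1+\theta_2+\theta_3=1=\theta_1+a\theta_2+b\theta_3.
\]
Thus $(\theta_1,\theta_2,\theta_3)=(1,0,0)$. The coefficient is $C(p+\epsilon,1)$, which has valuation $1$. This proves the claim.

Now let $\eta=(xyz)^{-1}+V\eta'$ with $\eta'\in M$, so that $F^2\eta=(xyz)^{-q}+pF\eta'$. The coefficient of $pF\eta'$ at $-\lambda$ has valuation at least $1+\den(\lambda/p)$. This bound is $1$ on $p\Z^3$, is $2$ on the rest of $\Z^3$, and is at least $3$ elsewhere. By the claim, $\langle G,pF\eta'\rangle$ is divisible by $p^3$, and so $v(\langle G,F^2\eta\rangle)=2$. By (M3), $[f_n]^{qt}F^2\eta\ne0$. Lemma~\ref{lem:crit} gives $\qfpt(f_n)\ge t$.
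\end{proof}

\subsection{Realization of rational numbers in dimension four}
The following lemma is proved by the Cartier operator method of \cite{KTTWYY1}.

\begin{lemma}\label{lem:surface}
Let $d=2$ and $0\neq h\in k[x,z]_{\mathrm{perf}}$. If $\zeta\in M$ and $[h]\zeta=0$, then the multiplier ideal $\mathcal J(\dv(h))$ kills the image $\bar\zeta\in H^2_\m(R)$.
\end{lemma}

\begin{proof}
Put $\Delta=\dv(h)$, and take a log resolution $Y\to X$ with boundary $E$. Adding a small effective exceptional divisor to the pullback of $\Delta$, we get an anti-ample $\Q$-divisor $\Gamma$ with the same round-down. By \cite[Section~5]{KTTWYY1}, there is an exact sequence
\[
0\to W_n\cO_Y(\Gamma)\xrightarrow{\ F\ }F_*W_n\cO_Y(p\Gamma)\to B_n\Omega^1_Y(\log E)(p^n\Gamma)\to0.
\]
The last term is a subsheaf of $F^n_*\bigl(\Omega^1_Y(\log E)(\rdown{p^n\Gamma})\bigr)$, and the quotient is torsion free by the Cartier isomorphisms. Duality and Serre vanishing therefore show that its $H^1_\m$ vanishes for $n\gg0$. So $F$ is injective on $M_Y(\Gamma)$, and likewise on every $M_Y(p^j\Gamma)$.

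A power of $F$ kills the image of $\zeta$ in $M_Y(\Gamma)$, so this image is zero. Hence $\bar\zeta$ lies in the kernel of $H^2_\m(R)\to H^2_\m(\cO_Y(\Delta))$, which by duality is the annihilator of $\mathcal J(\Delta)$.
\end{proof}

Put $g_2:=(yw)^{q-1}(y+w)$. For positive integers $N,i,j,a,b$ and an integer $l\geq0$, consider
\[
f:=(g_1g_2)^{2N}x^i(x+z^b)^jz^l\in\F_p[x,y,z,w].
\]
For a real number $u$, we write formally
\[
f^u=g_1\,g_2^{1+\delta}\,h_u,\qquad\delta:=2Nu-1,\qquad h_u:=g_1^\delta\,x^{ui}(x+z^b)^{uj}z^{ul}.
\]
Let $\nu$ be the monomial valuation with $\nu(x)=b$ and $\nu(z)=1$.

\begin{proposition}\label{prop:exact}
There is $\epsilon_0>0$, depending only on $p$, with the following property. Suppose that $a\equiv1\pmod p$, $a\ge8$ and $2a<b<4a$. Suppose also that at $u=u_0$ the numbers $\delta$, $ul$, $|ui-2/3|$ and $|uj-2/3|$ are less than $\epsilon_0$, that $\delta>0$, and that
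\begin{equation}\label{eq:wall}
\nu(h_{u_0})=a+b+1.
\end{equation}
Then $\qfpt(f)=u_0/q$.
\end{proposition}

\begin{proof}
Let $u\in\Z[1/p]$ be close to $u_0$. Note that $\nu(h_u)$ is strictly increasing in $u$.

First, let $u>u_0$. With $\eta_0$ as in Lemma~\ref{lem:two}, we have
\[
[g_1g_2]F^2\bigl((yw)^{-1}\eta_0\bigr)=\bigl([y+w]-y-w\bigr)(yw)^{-1}(Z_1+Z_2).
\]
The term with $Z_1$ is killed by $[h_u]$, and the term with $Z_2$ lies in $p^2M$. As in the proof of Theorem~\ref{thm:three}, we get $\qfpt(f)\le u/q$.

Next, let $u<u_0$, and suppose that $[f]^uF^2\eta=0$ for some $\eta\in(xyzw)^{-1}+VM$. Put
\[
G:=y^{q-1+1/p}\,w^{q-1/p-\delta}\,[y+w]^{1+\delta}.
\]
For small $\epsilon_0$, this is $[g_2]^{1+\delta}$ times a monomial with positive exponents. Its only term with integral exponents is $C(1+\delta,1-1/p)(yw)^q$, whose coefficient has valuation $1$. At a non-integral exponent $-\lambda$, the coefficient of $F^2\eta$ has valuation at least $2+\den\lambda$.

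Take the constant term of $G\cdot F^2\eta$ with respect to $y$ and $w$, and divide it by $C(1+\delta,1-1/p)$. From now on, $M$ refers to the variables $x,z$. We obtain an element
\[
\xi=(xz)^{-q}+pF\eta_1+pV\eta_2\quad(\eta_1,\eta_2\in M)\qquad\text{with}\qquad[h_u][g_1]\xi=0.
\]
By \eqref{eq:expand}, we have $[g_1]\xi=Z_0+p\zeta$, where $\zeta\in M$ has image
\[
\bar\zeta=(x+z^a)\bigl((C/p)\,x^{-3}z^{-1}+x^{q-p-2}z^{q-2}F\eta_3\bigr)
\]
for some $\eta_3\in H^2_\m(R)$. Since $u$ is close to $u_0$, we have $\nu(h_u)>b+8$, so $[h_u]Z_0=0$ by Lemma~\ref{lem:two}(1). Hence $[h_u]\zeta=0$.

The coefficient of $(xz)^{-1}$ in $(x-z^a)\bar\zeta$ is the unit $C/p$, because the exponents of $x$ in $(x^2-z^{2a})x^{q-p-2}F\eta_3$ are congruent to $0$ or $-2$ modulo $p$. To contradict Lemma~\ref{lem:surface}, it therefore suffices to show that $x,z^a\in\mathcal J(\dv(h_u))$.

The divisor of $h_u$ has a toric log resolution, and its non-toric components have coefficients less than $1$. So we must check that
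\[
\nu'(x^2z)>\nu'(h_u)\quad\text{and}\quad\nu'(xz^{a+1})>\nu'(h_u)
\]
for every non-trivial monomial valuation $\nu'$ with non-negative weights. For small $\epsilon_0$, the element $h_u$ contains a monomial whose exponents are close to $(4/3,0)$. This gives the first inequality, and it gives the second when $\nu'(x)\le a\nu'(z)$. On the remaining cone, $\nu'(h_u)$ is linear between consecutive rays among $(a,1)$, $(b,1)$ and $(1,0)$. The second inequality holds at $(b,1)$ because $u<u_0$, and at $(1,0)$ because the order of $h_u$ along $x=0$ is close to $2/3$.

So no such $\eta$ exists, and $\qfpt(f)\ge u/q$ by Lemma~\ref{lem:crit}.
\end{proof}

\begin{theorem}[Theorem~\ref{D}]\label{thm:four}
There is $c_p>0$ such that the quasi-$F$-pure thresholds of polynomials in $\F_p[x,y,z,w]$ which lie in $(0,c_p)$ are exactly the rational numbers in this interval.
\end{theorem}

\begin{proof}
All thresholds are rational by Corollary~\ref{B}. Conversely, let $u=u_1/u_2$ be a small positive rational number in lowest terms. We choose the parameters so that Proposition~\ref{prop:exact} applies with $u_0=u$.

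Put $s=q-p-1$, which is odd and prime to $p$, and write $i+j=\rho-(s-2)N$. Then \eqref{eq:wall} reads $\alpha b=\beta a+\gamma$, where
\[
\alpha=u\rho-s(1-uN),\qquad\beta=2(1-uN),\qquad\gamma=1-\delta(q+p-2)-ul.
\]
Fix $\epsilon>0$ small compared with $\epsilon_0$, and assume that $u$ is sufficiently small in terms of $p$ and $\epsilon$.

Let $N$ be one of the two smallest integers greater than $1/(2u)$, chosen so that $p$ does not divide $P:=u_2-u_1N$. Then $0<\delta\le4u$. Choose $e\ge1$ with $\epsilon/p<up^e\le\epsilon$. Then choose $\rho=p^er$ with $|u\rho-1/3-s/2|\le\epsilon$. The positive integer $r$ is bounded in terms of $p$ and $\epsilon$. Now $u(i+j)$ is close to $4/3$, and we choose $i,j$ with $|i-j|\le1$. Moreover, $\alpha$ is close to $1/3$ and $\beta$ is close to $1$.

Writing $a=1+pa'$, the equation to be solved in integers $a',b$ becomes
\begin{equation}\label{eq:dioph}
(u_1\rho-sP)\,b-2pP\,a'=u_2(\beta+\gamma).
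\end{equation}
Let $g=\gcd(u_1\rho-sP,\,2pP)$. It is prime to $p$, since $p\mid\rho$ and $p\nmid sP$. So $g$ divides $2P$. It is prime to $u_1$, since $s$ is odd and $\gcd(u_1,P)=1$. As $g$ divides $2u_1\rho$, it divides $2r$.

The right-hand side of \eqref{eq:dioph} is an integer of the form $c-u_1l$, with $c$ independent of $l$. So it is divisible by $g$ for some $0\le l<2r$, and then $ul<\epsilon_0$. For this $l$, equation \eqref{eq:dioph} has solutions with $a$ arbitrarily large, and $b/a$ tends to $\beta/\alpha$, which is close to $3$. Proposition~\ref{prop:exact} gives $\qfpt(f)=u/q$.
\end{proof}

\end{document}
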